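\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{holder}{H\"older's theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{A short elementary proof that a group has finitely many\\ or uncountably many left orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linnell proved that a group with infinitely many left orders has uncountably many. Navas and Rivas gave another proof, using crossings and Conradian souls. We give a short proof from the definitions. A ping-pong argument shows that if a group has fewer than $2^{\aleph_0}$ left orders, then all of them are Conradian. The orders can then be counted by a simple induction. The proof uses no topology on the set of orders, and neither Zenkov's theorem nor Tararin's classification.
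\end{abstract}

\section{Introduction}

A \emph{left order} on a group $G$ is a total order invariant under left multiplication. Let $\LO(G)$ be the set of left orders on $G$. We prove the following.

\begin{theorem}
Let $G$ be a left-orderable group, of any cardinality, with fewer than $2^{\aleph_0}$ left orders. Then $|\LO(G)|=2^n$ for some integer $n\ge0$. In particular, if $\LO(G)$ is infinite, then it is uncountable.
\end{theorem}

The last sentence is Linnell's theorem \cite{Lin}. It is also Theorem~3.1 of Navas and Rivas \cite{NR}, the result in which their paper culminates.

\paragraph{Previous proofs.}
A left order is \emph{Conradian} if for all $f,g>1$ there is $n\ge1$ with $fg^n>g$. Tararin classified the groups with finitely many left orders \cite[Theorem 5.2.1]{KM}. Zenkov \cite{Zen} proved the finite-or-uncountable dichotomy for locally indicable groups, that is, for groups having a Conradian order; see \cite[Theorem 5.2.5]{KM}. The general case has been reduced to this one in two ways.

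Linnell \cite{Lin} uses the Cantor--Bendixson derivatives of the compact space $\LO(G)$ to find an order with finitely many conjugates. Such an order is Conradian by a result of Rhemtulla and Rolfsen, so Zenkov's theorem applies. Clay \cite{Clay} replaced the derivatives by a minimal invariant set. This is the simplest previous proof that I know, and it is the route taken in the books \cite[Chapter 10]{CR} and \cite[\S2.2.1]{DNR}.

Navas \cite{Nav}, for countable groups, and Navas and Rivas \cite{NR}, in general, instead use the Conradian soul to approximate orders by their conjugates. They too need compactness. For the Conradian case they rely on \cite[Proposition 4.1]{Nav}, which goes back to Zenkov and Tararin.

Much of the work in both routes lies in the Conradian case, because one Conradian order does not control the other orders. For example, $\langle a,b\mid bab^{-1}=a^2\rangle$ has four Conradian orders but uncountably many left orders \cite{Riv}. One therefore analyses the two-step quotients of a series with rank-one factors. Orders are built from affine actions in one case, and Tararin's finiteness criterion is applied in the other.

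\paragraph{What is new.}
The new contribution is the proof, not the statement. Lemma~\ref{pingpong} constructs $2^{\aleph_0}$ orders directly from a single failure of Conrad's condition. So from the outset \emph{every} order on $G$ may be assumed Conradian. This removes both halves of the earlier proofs: the compactness argument, and the analysis of Zenkov and Tararin. The only classical theorem used is H\"older's, and its proof is included.

The ingredients have antecedents. The configuration in Lemma~\ref{pingpong} is a crossing in the sense of \cite{Nav,NR}. Inducing orders from different reference points is standard, as in Smirnov's orders on the group displayed above (see \cite{Riv}). Lemmas~\ref{flip} and~\ref{pencil} are the familiar ways of varying an order, by changing signs and by changing a slope. Lemma~\ref{top} is a special case of Conrad's theorem \cite{Con}. The final count is akin to Rivas's count of Conradian orders \cite{Riv}. All of these steps are proved below. The results of \cite{NR} on approximation by conjugates are not needed and are not reproved.

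\section{Preliminaries}

From now on ``order'' means left order. We identify an order with its \emph{cone} $P=\{x:x>1\}$. The cones are the subsets of $G\setminus\{1\}$ that are closed under products and contain exactly one of $x,x^{-1}$ for each $x\ne1$. For $A\subseteq G$, we write $A<x$ if $a<x$ for all $a\in A$, and similarly $x<A$.

\paragraph{(A) Orders from actions.}
\emph{If a left-orderable group $G$ acts on a totally ordered set by increasing bijections, then each point $p$ induces an order on $G$ in which $x$ is positive whenever $xp>p$, and negative whenever $xp<p$.}

Indeed, fix a cone $P$. Then $\{x:xp>p\}\cup\{x\in P:xp=p\}$ is a cone. The action need not be faithful.

\paragraph{(B) Convex subgroups.}
A subgroup $C$ of an ordered group is \emph{convex} if it contains every element lying between two of its elements. \emph{The convex subgroups form a chain. If $C$ is convex and $x\notin C$, then all elements of $CxC$ have the sign of $x$.}

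Indeed, by taking inverses we may assume $x>1$. Then $x^{-1}<C<x$, so every convex subgroup containing $x$ contains $C$. This gives the first claim. For $c,d\in C$, the inequality $x^{-1}<d$ gives $xd>1$. Since $xd\notin C$, it follows that $xd>c^{-1}$, that is, $cxd>1$.

\begin{holder}[\cite{Hol}]
Let $A\neq 1$ be a group with a total order invariant on both sides. Suppose that the order is Archimedean: for all $x>1$ and all $y$ there is $n\ge1$ with $x^n>y$. Then there is a homomorphism $\varphi:A\to\R$ with $\varphi(x)>0$ for all $x>1$.
\end{holder}

\begin{proof}
We recall the standard argument. Fix $z>1$ and define $k(x)\in\mathbb Z$ by $z^{k(x)}\le x<z^{k(x)+1}$. Then $k$ is nondecreasing and
\[
k(x)+k(y)\le k(xy)\le k(x)+k(y)+1.
\]
The sequence $k(x^n)$ is superadditive and at most $n(k(x)+1)$, so $\varphi(x)=\lim_n k(x^n)/n$ exists. Swapping adjacent letters shows that $(xy)^n$ lies weakly between $x^ny^n$ and $y^nx^n$. Hence $k((xy)^n)-k(x^n)-k(y^n)\in\{0,1\}$, and $\varphi$ is a homomorphism. If $x>1$, then $x^n>z$ for some $n\ge1$, so $n\varphi(x)\ge\varphi(z)=1$.
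\end{proof}

\section{The proof}

Call a group \emph{small} if it has at least one order, but fewer than $2^{\aleph_0}$. In the four lemmas, $G$ is a small group and $<$ is an arbitrary order on it, with cone $P$.

An \emph{initial segment} is a set $S\subseteq G$ such that $y<x\in S$ implies $y\in S$. The initial segments are totally ordered by inclusion, and left multiplication preserves this order. So by (A), each initial segment induces an order on $G$. For $g>1$, consider the initial segment
\[
L_g=\{x\in G: x\le g^n\text{ for some }n\ge0\}.
\]
Note that $1\in L_g$, that $gL_g=L_g$, and that $L_{g^k}=L_g$ for $k\ge1$. The first lemma says that $<$ is Conradian.

\begin{lemma}\label{pingpong}
If $f,g>1$, then $fL_g\supseteq L_g$.
\end{lemma}

\begin{proof}
Suppose not, and write $L=L_g$. Then the initial segment $fL$ omits some $g^k$ with $k\geq1$. Replacing $g$ by $g^k$, we may assume that $fL<g$. In particular $fL\subseteq L$. The elements
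\[
a=f^2,\qquad b=fg,\qquad c=g
\]
are positive and map $L$ into itself. Since $aL=f(fL)$ and $bL=fL$, we have
\begin{equation}\label{sep}
aL<b\qquad\text{and}\qquad bL<c.
\end{equation}
In particular $a<b<c$.

For a sequence $\omega\in\{a,c\}^{\N}$, the products $w_n=\omega_1\cdots\omega_n$ increase, starting from $w_0=1$. Define the initial segment
\[
S_\omega=\{x\in G:x\le w_n\text{ for some }n\ge 0\}.
\]
For $m\ge n$ we have $\omega_{n+1}\cdots\omega_m\in L$, so $w_m\in w_nL$. Hence
\begin{equation}\label{nest}
w_n\in S_\omega\subseteq w_nL\qquad\text{for all }n\ge0.
\end{equation}
For $n=0$ this says $1\in S_\omega\subseteq L$.

Let $\omega\ne\eta$ be two sequences, and let $w$ be the product of their longest common prefix. Say the next term is $a$ in $\omega$ and $c$ in $\eta$. By \eqref{sep} and \eqref{nest},
\[
S_\omega\subseteq waL<wb\in wb\,S_\omega
\qquad\text{and}\qquad
wb\,S_\eta\subseteq wbL<wc\in S_\eta .
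\]
Thus $wb\,S_\omega\supsetneq S_\omega$ and $wb\,S_\eta\subsetneq S_\eta$. So $wb$ is positive in the order induced by $S_\omega$ and negative in the order induced by $S_\eta$. We have found $2^{\aleph_0}$ distinct orders on $G$, a contradiction.
\end{proof}

\begin{lemma}\label{flip}
The order $<$ has only finitely many convex subgroups.
\end{lemma}

\begin{proof}
Let $C(x)=C(x^{-1})$ be the smallest convex subgroup containing $x$, and let $\mathcal C=\{C(x):x\ne1\}$. For each function $\varepsilon:\mathcal C\to\{+,-\}$, put
\[
P_\varepsilon=\{x\ne1: \text{the sign of $x$ is }\varepsilon(C(x))\}.
\]
This set contains exactly one of $x,x^{-1}$ for each $x\ne1$. To see that it is a cone, let $x,y\in P_\varepsilon$.

If $C(x)=C(y)$, then $x$ and $y$ have the same sign, so $x$ lies between $1$ and $xy$. Hence $xy$ has the sign of $x$, and $C(xy)=C(x)$.

If $C(x)\subsetneq C(y)$, then $xy$ has the sign of $y$ by (B). Also $xy\notin C(x)$, so $C(xy)$ contains $C(x)$, and therefore contains $y$. Hence $C(xy)=C(y)$. The case $C(y)\subsetneq C(x)$ is symmetric.

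In every case $xy\in P_\varepsilon$. Distinct functions $\varepsilon$ give distinct cones, so $\mathcal C$ is finite. Every nontrivial convex subgroup is a union of members of $\mathcal C$, and the lemma follows.
\end{proof}

\begin{lemma}\label{pencil}
Any two homomorphisms $G\to\R$ are linearly dependent over $\R$.
\end{lemma}

\begin{proof}
If $\varphi,\psi$ are independent, there are $a,b\in G$ such that $(\varphi(a),\psi(a))$ and $(\varphi(b),\psi(b))$ form a basis of $\R^2$. So for each $s\in\R$, some linear combination $\varphi_s$ of $\varphi$ and $\psi$ satisfies $\varphi_s(a)=1$ and $\varphi_s(b)=s$. Let $G$ act on $\R$ by translations through $\varphi_s$. By (A), there is a cone $P_s$ containing $\{x:\varphi_s(x)>0\}$. If $s<t$, choose integers $m$ and $n>0$ with $s<m/n<t$. Then $a^{-m}b^n$ is negative for $P_s$ and positive for $P_t$. This gives $2^{\aleph_0}$ distinct orders, a contradiction.
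\end{proof}

If $G\ne1$, then by Lemma~\ref{flip} and (B) there is a largest proper convex subgroup $H$.

\begin{lemma}\label{top}
If $G\neq1$, there is a homomorphism $\varphi:G\to\R$ with kernel $H$ that is positive on $P\setminus H$.
\end{lemma}

\begin{proof}
Let $g\in P\setminus H$. If $x<y$, then Lemma~\ref{pingpong} with $f=x^{-1}y$ gives $xL_g\subseteq yL_g$. So the stabilizer of $L_g$ is a convex subgroup. It contains $g\notin H$, so it is all of $G$. Therefore $x\in xL_g=L_g$ for every $x\in G$. The same argument applies to $g^{-1}$ and the reversed order, which has the same convex subgroups. Hence
\begin{equation}\label{cof}
\text{for every $x\in G$ there is $k\geq 0$ with }\ g^{-k}\le x\le g^k .
\end{equation}
For such $x$ and $k$ we have
\[
(x^{-1}gx)^n=x^{-1}g^nx\ge x^{-1}g^{n-k}.
\]
By \eqref{cof}, the right side exceeds $g$ for large $n$. Since $H<g$, it follows that $x^{-1}gx\in P\setminus H$.

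Thus $P\setminus H$ is invariant under conjugation. So is $H$, the complement of $(P\setminus H)\cup(P\setminus H)^{-1}$. By (B), $P\setminus H$ is a union of cosets of $H$. It is closed under products, since $H<x<xy$ for $x,y\in P\setminus H$. Its image in $G/H$ is therefore a conjugation-invariant cone. The resulting order on $G/H$ is invariant on both sides, and it is Archimedean by \eqref{cof}. H\"older's theorem gives $\varphi$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $G$ be small and fix an order $P$ on it. By Lemma~\ref{flip}, the number $n$ of its nontrivial convex subgroups is finite. We show that $|\LO(G)|=2^n$ by induction on $n$. If $n=0$, then $G$ is trivial and has one order.

Let $n\ge1$, and take $\varphi$ and $H$ from Lemma~\ref{top}. Let $Q$ be any cone on $G$. Lemma~\ref{top} applies to $Q$ as well. By Lemma~\ref{pencil}, the homomorphism it provides is a nonzero multiple of $\varphi$. So $Q$ is one of the two sets
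\[
\{x:\varphi(x)>0\}\cup R,\qquad \{x:\varphi(x)<0\}\cup R,
\]
where $R=Q\cap H$. Conversely, for every cone $R$ on $H$, both sets are cones on $G$. Hence
\[
|\LO(G)|=2\,|\LO(H)|.
\]
In particular $H$ is small. The convex subgroups of $(H,P\cap H)$ are exactly the proper convex subgroups of $(G,P)$, so $n-1$ of them are nontrivial. By induction $|\LO(H)|=2^{n-1}$, and so $|\LO(G)|=2^n$.
\end{proof}

\section{Remark on crossings}

The proof above does not use the characterization of Conradian orders in \cite[Theorem~1.4]{NR}. We record it to explain the connection with Lemma~\ref{pingpong}. The argument in this section is a condensed form of the one in \cite{NR}, and is not new.

A \emph{crossing} in an ordered group is a tuple $(f,g,u,v,w)$ such that
\begin{itemize}
\item $u<w<v$;
\item $g^nu<v$ and $f^nv>u$ for all $n\ge1$;
\item $f^Nv<w<g^Mu$ for some $M,N\ge1$.
\end{itemize}
The characterization states that \emph{an order is Conradian if and only if it has no crossing.}

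If the order is not Conradian, there are $f,g>1$ with $fg^n<fg^{n+1}\le g$ for all $n\geq1$. This is the situation $fL_g<g$ in the proof of Lemma~\ref{pingpong}. Then $(f,g,1,f^{-1}g,g^2)$ is a crossing, with $N=1$ and $M=3$.

Conversely, given a crossing, replace $f,g$ by $f^N,g^M$, so that $fv<w<gu$. Then for all $n\ge1$,
\[
gw>gu>w,\qquad gfw>gf^2v>gu>w,\qquad gfg^nw<gfg^{n+1}u<gfv<gw .
\]
So $p=w^{-1}gfw$ and $q=w^{-1}gw$ are positive, and $pq^n<q$ for all $n\ge1$. The order is therefore not Conradian.

In these terms, the proof of Lemma~\ref{pingpong} turns any crossing into an explicit family of $2^{\aleph_0}$ left orders.

\begin{thebibliography}{99}

\bibitem{Clay} A. Clay, \emph{Free lattice-ordered groups and the space of left orderings}, Monatsh. Math. 167 (2012); arXiv:0909.0273.

\bibitem{CR} A. Clay and D. Rolfsen, \emph{Ordered Groups and Topology}, Graduate Studies in Mathematics 176, Amer. Math. Soc., 2016; arXiv:1511.05088.

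\bibitem{Con} P. Conrad, \emph{Right-ordered groups}, Michigan Math. J. 6 (1959), 267--275.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas, \emph{Groups, Orders, and Dynamics}, arXiv:1408.5805.

\bibitem{Hol} O. H\"older, \emph{Die Axiome der Quantit\"at und die Lehre vom Mass}, Ber. Verh. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Cl. 53 (1901), 1--64.

\bibitem{KM} V. M. Kopytov and N. Ya. Medvedev, \emph{Right-Ordered Groups}, Consultants Bureau, New York, 1996.

\bibitem{Lin} P. A. Linnell, \emph{The space of left orders of a group is either finite or uncountable}, Bull. London Math. Soc. 43 (2011), 200--202; arXiv:0909.2497.

\bibitem{Nav} A. Navas, \emph{On the dynamics of (left) orderable groups}, Ann. Inst. Fourier 60 (2010), 1685--1740; arXiv:0710.2466.

\bibitem{NR} A. Navas and C. Rivas, with an appendix by A. Clay, \emph{A new characterization of Conrad's property for group orderings, with applications}, Algebr. Geom. Topol. 9 (2009), 2079--2100; arXiv:0901.0880.

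\bibitem{Riv} C. Rivas, \emph{On spaces of Conradian group orderings}, J. Group Theory 13 (2010); arXiv:0907.4340.

\bibitem{Zen} A. V. Zenkov, \emph{On groups with an infinite set of right orders}, Siberian Math. J. 38 (1997).

\end{thebibliography}

\end{document}
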